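\documentclass[aps,twocolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}

\begin{document}

\title{Curvaton with exact scale invariance for a time-dependent equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a derivatively coupled curvaton whose perturbations are exactly those of a scalar in de Sitter space, however rapidly the equation of state $w$ of the background varies. A single action covers all accelerating and all decelerating contracting histories, with any matter content, within a bounded range of $w$ that can be chosen in advance. The curvaton is stable and never superluminal. Its spectrum is flat, or has a constant tilt, with no memory of the history. We determine the couplings to $H$ and $\dot H$ that have this property, and find that the one with the scaling of the Einstein tensor is unique up to two constants. For backgrounds with $\dot H<0$ we show that gravity acquires no additional propagating mode. We also discuss tensor perturbations and the conversion into curvature perturbations.
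\end{abstract}

\maketitle

\section{Introduction}

The curvaton mechanism \cite{Lyth:2001nq,Enqvist:2001zp,Moroi:2001ct} assigns the origin of the primordial perturbations to a field that is subdominant when they are produced. For a canonical curvaton the spectrum still depends on the expansion history. Feng, Qiu and Piao \cite{FQP} proposed to remove this dependence with the coupling $G_{\mu\nu}\partial^\mu\varphi\partial^\nu\varphi$, which gives a flat spectrum as long as the equation of state $w$ is nearly constant. The bispectra were studied in \cite{FQ2}. For related kinetic couplings in contracting universes see \cite{Li,QGS,Kim}.

Two ways of allowing $w$ to vary are known. In the first, one specifies the history and then solves for the kinetic coupling \cite{ILS} or the sound speed \cite{JK,GA} that flattens the spectrum. A different history then needs a different action. In the second, scale invariance follows from a symmetry. Rubakov's conformal mechanism \cite{Rubakov} needs a second propagating field, whose rolling sets the freeze-out scale. Mukohyama's mechanism \cite{Mukohyama} needs six spatial derivatives and the dispersion relation $\omega\propto k^3$.

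In this paper we obtain exact scale invariance for time-dependent $w$ from one fixed action, with a single new propagating field that has a linear, subluminal dispersion relation. To our knowledge this has not been done before. We also show that the required coupling is essentially unique. The result extends that of \cite{FQP} in a second direction: it includes stable contracting phases, where the Einstein-tensor coupling turns out to have a gradient instability for all $w>0$.

In Sec.~II we find which couplings give a flat spectrum on every history. In Sec.~III we embed the solution in a complete action and describe the background. Section~IV treats scalar and tensor perturbations, and Sec.~V their conversion into curvature perturbations. Section~VI contains the conclusions and the limits of the analysis. The degrees of freedom are counted in the Appendix.

\section{Motivation}

We work on spatially flat FRW backgrounds with signature $(-,+,+,+)$, and write $\epsilon\equiv-\dot H/H^2\equiv3(1+w)/2$. The action of a massless curvaton with two derivatives and no ghost or gradient instability can be written as
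\be\label{general}
S=\frac12\int dt\,d^3x\,a^3\frac{\Omega^2}{c_s}\Big[\dot\varphi^2-c_s^2\frac{(\partial\varphi)^2}{a^2}\Big]~,
\ee
with $\Omega,c_s>0$. Following \cite{KP} we use the time $d\tau=c_s\,dt/a$. With $u\equiv1/(a\Omega)$, Eq.~(\ref{general}) describes a canonical field in the acoustic metric $u^{-2}(-d\tau^2+d{\bf x}^2)$, whose Hubble rate is
\be\label{Hhat}
\hat H=-\frac{du}{d\tau}=\frac{1}{c_s}\Big(H-\frac{d}{dt}\Big)\frac1\Omega~.
\ee
When $\hat H$ is a positive constant this metric is de Sitter, and the frozen spectrum is ${\cal P}_{\delta\varphi}=(\hat H/2\pi)^2$.

\subsection{The Einstein-tensor coupling}

Consider $\kappa\,G_{\mu\nu}\partial^\mu\varphi\partial^\nu\varphi$ around a field at rest, where $\delta\varphi$ does not mix with the metric. Since $G_{00}=3H^2$ and $G_{ij}=-a^2(3H^2+2\dot H)\delta_{ij}$, we have
\be
\frac{\Omega^2}{c_s}=6\kappa H^2~,\qquad c_s^2=\frac{3-2\epsilon}{3}=-w~.
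\ee
This differs from the value $(7-2\epsilon)/3$ given for a slowly moving field in \cite{FQP,FQ2}. As a check, de Sitter space has $G_{\mu\nu}\propto g_{\mu\nu}$, which forces $c_s=1$ at $\epsilon=0$. The contracting range $0<w<4/3$ of \cite{FQP} is therefore unstable in this limit.

For constant $w<0$ and a shrinking Hubble radius, Eq.~(\ref{Hhat}) gives
\be
\hat H^2=\frac{(1+3w)^2}{24\kappa\,(-w)^{3/2}}~.
\ee
The spectrum is flat, but its height depends on $w$. A change of $w$ thus leaves a step in it.

\subsection{The spectrum of a general history}

To see what can be done about this, consider any history for which $\hat H$ equals positive constants $\hat H_i$ at early times and $\hat H_f$ at late times, with $u$ running from $\infty$ to $0$. Let $r\in(0,\infty)$ be the time $\tau$ remaining until $u=0$, and let a prime denote $d/dr$, so that $u'=\hat H$. We relate the spectrum to a Jost function, an idea due to \cite{HHJ} (see also \cite{MH}), applied here to the dual variable of \cite{BGV}.

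The potential $U\equiv u''/u$ is smooth and has compact support in $(0,\infty)$. Let $f$ be the solution of
\be\label{schr}
-f''+Uf=k^2f~,\qquad f=e^{ikr}\ \ \text{at large }r~,
\ee
and let $F(k)\equiv f|_{r=0}$. Define
\be\label{darboux}
\varphi_k=\frac{i}{\sqrt{2k^3}}\,(u'f-uf')~.
\ee
Equation~(\ref{schr}) gives $(u'f-uf')'=k^2uf$, and hence $(u^{-2}\varphi_k')'+k^2u^{-2}\varphi_k=0$, which is the mode equation. At large $r$, $\varphi_k\simeq u\,e^{ikr}/\sqrt{2k}$, so this is the Bunch-Davies mode. Letting $r\to0$ we get
\be\label{jost}
{\cal P}_{\delta\varphi}(k)\equiv\frac{k^3}{2\pi^2}|\varphi_k|^2=\Big(\frac{\hat H_f}{2\pi}\Big)^2|F(k)|^2~.
\ee
At $k=0$ the combination $u'f-uf'$ is constant, which gives $F(0)=\hat H_i/\hat H_f$.

We need the following standard facts \cite{CS} about $-d^2/dr^2+U$ on the half line, with a Dirichlet condition and real, smooth, compactly supported $U$. First, $F\to1$ as $k\to\infty$. Second, the spectral measure consists of $(2/\pi)k^2|F(k)|^{-2}dk$ at positive energy $k^2$ and a point mass at each negative eigenvalue. Third, this measure determines $U$.

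In our case there is no negative eigenvalue, because every real $g$ of compact support in $(0,\infty)$ obeys
\be
\int(g'^2+Ug^2)\,dr=\int u^2\,[(g/u)']^2\,dr\geq0~.
\ee
If the spectrum (\ref{jost}) is flat, then $|F|=1$, the spectral measure is the free one, and $U=0$. Conversely, $U=0$ gives $F=1$. Thus {\it the spectrum is flat if and only if $\hat H$ is constant throughout.}

\subsection{Couplings that work on every history}

Now let $\Omega$ and $c_s$ be smooth positive functions of $H$ and $\dot H$, as they are for any coupling that is algebraic in the curvature. We take as their domain the set where $H$ has a fixed sign and $\epsilon$ lies in an open interval $I$ on which
\be\label{sigma}
\sigma\equiv{\rm sgn}(H)(1-\epsilon)=\frac{1}{|H|}\frac{d\ln|aH|}{dt}>0~.
\ee
This is the condition that the comoving Hubble radius shrinks. It holds for expansion with $w<-1/3$ and for contraction with $w>-1/3$.

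We suppose that the coupling already works in the sense of \cite{FQP}: on one power-law background, with $0\neq\epsilon_0\in I$, the acoustic metric is the full expanding de Sitter patch, with $\hat H=M$. We then require a flat spectrum on every history in the domain that has $\epsilon=\epsilon_0$ outside a bounded time interval.

Both ends of such a history coincide with the reference background, up to a shift of $t$ and a rescaling of $a$. Hence $\hat H_i=\hat H_f=M$, and by the previous subsection the requirement is equivalent to $\hat H=M$ at all times. With $\ell\equiv1/(M\Omega)$, Eq.~(\ref{Hhat}) becomes
\be\label{jet}
c_s(H,\dot H)=H\ell-\ell_{,H}\dot H-\ell_{,\dot H}\ddot H~.
\ee
These histories attain every $(H,\dot H)$ in the domain together with every value of $\ddot H$. To see this, use $x=\ln|aH|$ as time. Choose any smooth $\epsilon(x)\in I$ that equals $\epsilon_0$ outside a bounded interval, and integrate
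\be
\frac{d\ln|H|}{dx}=\frac{\epsilon}{\epsilon-1}~,\qquad \frac{dt}{dx}=\frac{1}{H(1-\epsilon)}~.
\ee
The values of $|H|$, $\epsilon$ and $d\epsilon/dx$ at one point can be prescribed independently.

Equation~(\ref{jet}) must therefore hold for all $\ddot H$, so $\ell_{,\dot H}=0$. We conclude that {\it the spectrum is flat on all these histories if and only if}
\be\label{family}
\Omega=\frac{1}{M\ell(H)}~,\qquad c_s=H\ell-\frac{d\ell}{dH}\dot H
\ee
{\it for some positive function $\ell(H)$.} Three consequences follow.

{\it 1) The sound speed cannot be constant.} That would need $d\ell/dH=0$, but then $c_s\propto H$. This excludes $R(\partial\varphi)^2$ and every other rescaling of the canonical kinetic term by a function of the curvature.

{\it 2) The coupling cannot be polynomial in the curvature.} The coefficients $\Omega^2/c_s$ and $\Omega^2c_s$ have a product that is independent of $\dot H$. If both were polynomials in $H$ and $\dot H$, each would be independent of $\dot H$. Then $\ell$ would be constant and $\Omega^2/c_s\propto1/H$, which is a contradiction.

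{\it 3) There is one solution that scales like $G_{\mu\nu}$.} Such couplings have $\Omega/|H|$ and $c_s$ depending only on $\epsilon$. For them the assumption about the reference background holds automatically, by Eq.~(\ref{Hhat}). Equation~(\ref{family}) then gives $\ell=\lambda/|H|$ with constant $\lambda>0$, that is
\be\label{unique}
\Omega=\frac{|H|}{\lambda M}~,\qquad c_s=\lambda\,|1-\epsilon|~.
\ee

The kinetic coefficient $\Omega^2/c_s$ in (\ref{unique}) is a nonlinear function of $\dot H$. If it were written directly in terms of curvature invariants, the equations for the metric would be of higher order. We next show how to avoid the extra modes this would bring.

\section{The model}

We use the ADM metric
\be
ds^2=-N^2dt^2+h_{ij}(dx^i+N^idt)(dx^j+N^jdt)~,
\ee
with unit normal $n^\mu$ and mean curvature $K=\nabla_\mu n^\mu$. We introduce an auxiliary variable $\chi(t)$, constant on each slice, and take
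\be\label{action}
S=\int d^4x\sqrt{-g}\Big[\frac{M_p^2}{2}R+\frac{M_p^2}{3}(K-3\chi)^2+{\cal L}_{bg}+{\cal L}_\varphi\Big]~,
\ee
\be\label{Lphi}
{\cal L}_\varphi=\frac{\Omega^2}{2c_s}\Big[(n^\mu\partial_\mu\varphi)^2-c_s^2h^{ij}\partial_i\varphi\partial_j\varphi\Big]-{\cal V}~.
\ee
The background Lagrangian ${\cal L}_{bg}$ is arbitrary and contains neither $\varphi$ nor $\chi$. Wherever $\dot\chi\neq0$ the action is generally covariant, with $\chi$ a scalar field and $n_\mu\propto\partial_\mu\chi$.

The first two terms of (\ref{action}) are not new. They are the VCDM theory of De Felice, Doll and Mukohyama \cite{VCDM} with zero potential, after its Lagrange multipliers are eliminated. We use that theory for a new purpose, which is to make $H$ and $\dot H$ available to the curvaton without higher time derivatives.

Define
\be
\sigma\equiv{\rm sgn}(\chi)\Big(1+\frac{n^\mu\partial_\mu\chi}{\chi^2}\Big)~.
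\ee
Choose any constants $0<\delta<\Delta$ and $0<\lambda<1/\Delta$. Let $\vartheta(\sigma)\in[0,1]$ be smooth, equal to one on $[\delta,\Delta]$, and compactly supported in $(0,1/\lambda)$. The couplings are
\bea
\Omega&=&\vartheta\,\frac{|\chi|}{\lambda M}+1-\vartheta~,\qquad c_s=\vartheta\,\lambda\sigma+1-\vartheta~,\nonumber\\
{\cal V}&=&\vartheta\,\frac{\chi^4\sigma}{\lambda^3M^4}\frac{m^2\varphi^2}{2}+(1-\vartheta)\frac{\tilde m^2(\varphi+\varphi_*)^2}{2}~.\label{couplings}
\eea
We call an epoch with $\vartheta=1$ a {\it generating epoch}. Where $\vartheta=0$ the curvaton is canonical and minimally coupled. The constant $\varphi_*$ matters only after the generating epoch, and we set it to zero until Sec.~V.

By construction $\Omega>0$ and $0<c_s\leq1$. The couplings are smooth at $\epsilon=1$ and at a bounce with $\dot H\neq0$, because $\vartheta$ vanishes near both. The only singular point is $\chi=\dot\chi=0$. It can be removed by multiplying $\vartheta$ by a smooth cutoff that vanishes at small $|\chi|$, which also turns the coupling off in the late universe.

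The background is easily found. At $\varphi=0$, ${\cal L}_\varphi$ and all its first variations vanish. Varying $\chi(t)$ gives $\int d^3x\,N\sqrt h\,(K-3\chi)=0$, so on FRW
\be\label{chiH}
\chi=H~.
\ee
The second term of (\ref{action}) is then the square of a vanishing quantity and drops out of the other equations. The flat FRW solutions with $\varphi=0$ are therefore exactly those of general relativity with ${\cal L}_{bg}$. On them $\sigma$ agrees with (\ref{sigma}), and in a generating epoch the couplings are (\ref{unique}). Since $\delta$ and $\Delta$ are arbitrary, any closed bounded range of $w$ on either side of $-1/3$ can be included.

Consider also a small homogeneous velocity in a generating epoch, with $m=0$. The momentum $a^3\Omega^2\dot\varphi/c_s$ is conserved, so the ratio of the kinetic term to $3M_p^2H^2$ is proportional to $\sigma/(a^6H^4)$. Here $\sigma$ is bounded, and
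\be
\frac{d\ln(a^{-6}H^{-4})}{d\ln a}=6w~.
\ee
The velocity thus becomes irrelevant in accelerated expansion and in contraction with $w>0$.

\section{Perturbation}

\subsection{Scalar perturbation}

Because ${\cal L}_\varphi$ is quadratic in $\varphi$, the perturbation $\delta\varphi$ is gauge invariant and does not mix with any other field at second order. No gravitational perturbation has to be neglected. Its action is (\ref{general}) plus a mass term, and it is free of ghost and gradient instabilities on every FRW background on which the couplings are defined.

In a generating epoch, Eq.~(\ref{sigma}) gives
\be
\frac{d}{dt}\Big(-\frac{\lambda}{|aH|}\Big)=\frac{\lambda\sigma}{a}=\frac{c_s}{a}~.
\ee
The acoustic time can therefore be integrated in closed form for any $w(t)$:
\be\label{tau}
\tau=-\frac{\lambda}{|aH|}~,\qquad a\Omega=-\frac{1}{M\tau}~.
\ee
The factor multiplying the mass term becomes $a^3dt\,H^4\sigma/(\lambda^3M^4)=d\tau/(M\tau)^4$. We obtain
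\be\label{dS}
\delta S_\varphi=\frac12\int d\tau\,d^3x\Big[\frac{\delta\varphi_{,\tau}^2-(\partial\delta\varphi)^2}{M^2\tau^2}-\frac{m^2\delta\varphi^2}{M^4\tau^4}\Big]~.
\ee
This is the action of a scalar of mass $m$ in de Sitter space with Hubble rate $M$. The history has disappeared from it.

We take the Bunch-Davies state of (\ref{dS}). It is the adiabatic vacuum of the far past if the epoch extends back to $|aH|\to0$. For a finite epoch it is the usual assumption about modes that begin far inside the horizon. Up to a phase,
\be
\delta\varphi_k=\frac{\sqrt\pi}{2}M(-\tau)^{3/2}H^{(1)}_\nu(-k\tau)~,\quad\nu^2=\frac94-\frac{m^2}{M^2}~,
\ee
where we assume $\nu>1$. This gives our main result: {\it in a generating epoch, for any function $w(t)$,}
\be\label{main}
{\cal P}_{\delta\varphi}(k,t)=\frac{M^2}{8\pi}\,z^3\big|H_\nu^{(1)}(z)\big|^2~,\qquad z=\frac{\lambda k}{|aH|}~.
\ee
Nothing has been assumed about $\dot w$ or higher derivatives.

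For $m=0$, Eq.~(\ref{main}) reads
\be
{\cal P}_{\delta\varphi}=\frac{M^2}{4\pi^2}\Big(1+\frac{\lambda^2k^2}{a^2H^2}\Big)~.
\ee
The frozen spectrum is flat, and its height does not depend on $w$. As an illustration, take a contraction that passes from radiation domination ($\epsilon=2$) to an ekpyrotic phase with $\epsilon=10$. The coupling $H^2(\partial\varphi)^2$ has $\hat H\propto|1-\epsilon|$, so by Eq.~(\ref{jost}) its spectrum rises by a factor of $81$ between large and small scales. The spectrum (\ref{main}) has no feature at all, however abrupt the transition.

For $m\neq0$ and small $z$ we have
\be
{\cal P}_{\delta\varphi}=\frac{4^\nu\,\Gamma(\nu)^2}{8\pi^3}M^2z^{3-2\nu}\,[1+{\cal O}(z^2)]~,
\ee
so that the tilt is constant and independent of the history:
\be\label{tilt}
n_s=4-2\nu~,\qquad\frac{m^2}{M^2}=\frac{(n_s-1)(7-n_s)}{4}~.
\ee
The value $n_s=0.965$ \cite{PlanckVI} corresponds to $m^2\simeq-0.053M^2$. On FRW the factor $H^4\sigma$ in ${\cal V}$ is $|{\cal G}|/24$, where ${\cal G}$ is the Gauss-Bonnet invariant. This is the extension to varying $w$ of the choice $V_{\varphi\varphi}\propto H^4$ made in \cite{FQP}.

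It remains to consider the scalar perturbations of the metric and of the background matter. For $\dot H\neq0$ we use the covariant form of (\ref{action}) and write $\delta\chi=\dot H\,T$. The normal then changes by $\delta n^i=-\partial_iT/a^2$, and
\be
{\cal D}\equiv\delta K-3\delta\chi=\Big(\frac{k^2}{a^2}-3\dot H\Big)T+\ldots~,
\ee
where the dots are independent of $T$. The quadratic action is that of general relativity plus $(M_p^2/3)\int dt\,d^3x\,a^3{\cal D}^2$, and $T$ appears only in this term. Its equation is $(k^2/a^2-3\dot H){\cal D}=0$. For $\dot H<0$ this gives ${\cal D}=0$ for every $k$, and the remaining equations are the linearized Einstein equations. For $\dot H>0$ the same holds away from $k^2=3a^2\dot H$. The Appendix shows that no extra mode appears at the nonlinear level when $\dot H<0$.

\subsection{Tensor perturbation}

Write $h_{ij}=a^2(e^\gamma)_{ij}$, with $\gamma_{ij}$ transverse and traceless. Then $\sqrt h$ and $K$ are independent of $\gamma_{ij}$, and ${\cal L}_\varphi$ vanishes at $\varphi=0$. For minimally coupled background matter the quadratic action is
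\be
\delta S_T=\frac{M_p^2}{8}\int dt\,d^3x\,a^3\Big[\dot\gamma_{ij}^2-\frac{(\partial\gamma_{ij})^2}{a^2}\Big]~.
\ee
Gravitational waves are stable and travel at the speed of light, and their spectrum is the standard one. For contraction with constant $w$ it has $n_T=12w/(1+3w)$ when $0<w<1$, and $n_T=6(1+w)/(1+3w)$ when $w>1$, as quoted in \cite{FQP}. Both are blue. Contraction with $w>0$, including the ekpyrotic range, is thus compatible with a stable scale-invariant curvaton and suppressed tensor modes on large scales.

\section{Curvature perturbation and local-type non-Gaussianity}

We now restore $\varphi_*$ and follow the curvaton as a test field from the end $t_e$ of the generating epoch to a later time $t_f$. The interval may contain the end of inflation or a nonsingular bounce. The modes obey
\bea
\delta\dot\varphi_k&=&\frac{c_s}{a^3\Omega^2}\,p_k~,\nonumber\\
\dot p_k&=&-\big(a\Omega^2c_sk^2+a^3{\cal V}_{,\varphi\varphi}\big)\delta\varphi_k~.
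\eea
The coefficients are continuous on $[t_e,t_f]$, so the transfer matrix is an entire function of $k^2$. For $\nu>1$ the initial ratio $p_k/\delta\varphi_k$ is a real constant plus ${\cal O}(k^2)$. Hence
\be
\delta\varphi_k(t_f)=\big[{\cal T}+{\cal O}(k^2)\big]\,\delta\varphi_k(t_e)~,
\ee
with ${\cal T}$ independent of $k$. If $m=\tilde m=0$ then ${\cal T}=1$. Unless ${\cal T}$ happens to vanish, the later history can change the amplitude on large scales but not the index (\ref{tilt}).

Suppose that $\vartheta=0$ after $t_f$, while the curvaton is still light and subdominant. It is then an ordinary curvaton, frozen at some distance $\bar\varphi$ from its minimum, and the standard sudden-decay results \cite{LUW,SVW} apply. With $r_d=3\rho_\varphi/(4\rho_r+3\rho_\varphi)$ evaluated at decay,
\be
{\cal P}_\zeta=\Big(\frac{2r_d{\cal T}}{3\bar\varphi}\Big)^2{\cal P}_{\delta\varphi}(k,t_e)~,
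\ee
\be\label{fnl}
f_{NL}^{local}=\frac{5}{4r_d}-\frac53-\frac{5r_d}{6}~.
\ee
Equation~(\ref{fnl}) assumes that $\delta\varphi$ has no bispectrum of its own. This holds here. The action of the generating epoch is even in $\varphi$, and the later test-field equation is linear. A curvaton that dominates before it decays gives $f_{NL}^{local}=-5/4$, consistent with the measured $-0.9\pm5.1$ \cite{PlanckIX}.

\section{Discussion}

We have given a curvaton action whose spectrum is exactly that of de Sitter space while the equation of state varies in an arbitrary way. The reason is Eq.~(\ref{tau}): with $c_s\propto|1-\epsilon|$, the comoving Hubble radius is itself the conformal time of the curvaton. Among couplings to $H$ and $\dot H$ that scale like the Einstein tensor, no other has this property.

The auxiliary variable $\chi$ can be avoided when the background is a single scalar with Lagrangian $P(\phi,X)$ and timelike gradient. Drop the term $(K-3\chi)^2$, take $n_\mu\propto\partial_\mu\phi$, and substitute in (\ref{couplings})
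\be
|\chi|\to\sqrt{\frac{\rho}{3M_p^2}}~,\qquad\sigma\to\mp\frac{\rho+3P}{2\rho}~,
\ee
where $\rho=2XP_{,X}-P$ and the upper sign is for expansion. The matter Lagrangian then contains only first derivatives. By the Friedmann equations, (\ref{dS}) and (\ref{main}) still hold in the generating epochs of all flat FRW solutions. This version refers to the function $P$, which the action (\ref{action}) does not.

The analysis has several limits. We have not constructed a bounce, which must come from ${\cal L}_{bg}$. The curvaton spectrum holds for either sign of $\dot H$, but for $\dot H>0$ the constraint operator degenerates at $k^2=3a^2\dot H$, and we have not studied the interactions of those modes. We have also not computed loop corrections, and we do not claim that (\ref{unique}) is protected against them. A dimensional estimate puts the energy density of the modes at freeze-out at $\sigma H^4/\lambda^3$, which suggests that backreaction is small when $\sigma H^2\ll\lambda^3M_p^2$. Finally, the classification of Sec.~II covers couplings to $H$ and $\dot H$ only, and higher derivatives of $H$ would allow further solutions.

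\appendix
\section{3+1 decomposition and constraints}

Here we count the degrees of freedom of (\ref{action}) without using perturbation theory. The argument follows those for Ho\v{r}ava gravity with a traceless momentum \cite{BRS} and for VCDM \cite{VCDM}; see also \cite{YOGM}. We include it because ${\cal L}_\varphi$ depends nonlinearly on the lapse through $n^\mu\partial_\mu\chi=\dot\chi/N$.

We take compact slices, for example a large torus, and minimally coupled background matter, whose Hamiltonian density ${\cal H}_{bg}$ contains no derivatives of $h_{ij}$. For $\dot\chi\neq0$ we fix the time reparametrizations by making $\chi(t)$ a given function.

Let $\bar K_{ij}$ be the traceless part of the extrinsic curvature. The $K^2$ terms in (\ref{action}) cancel. Using $N\sqrt hK=\partial_t\sqrt h-\partial_i(\sqrt hN^i)$ and dropping total derivatives, the gravitational Lagrangian density is
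\be
M_p^2\sqrt h\Big[\frac N2\big({}^{(3)}\!R+\bar K_{ij}\bar K^{ij}\big)+3N\chi^2+2\dot\chi\Big]~.
\ee
The momentum $\pi^{ij}=M_p^2\sqrt h\,\bar K^{ij}/2$ is traceless. Apart from the three first-class generators of spatial diffeomorphisms, the Hamiltonian is
\be
{\sf H}=\int d^3x\,\big[N{\cal C}-2M_p^2\dot\chi\sqrt h+{\cal H}_\varphi\big]~,
\ee
where
\bea
{\cal C}&=&\frac{2\pi^{ij}\pi_{ij}}{M_p^2\sqrt h}-\frac{M_p^2}{2}\sqrt h\,\big({}^{(3)}\!R+6\chi^2\big)+{\cal H}_{bg}~,\nonumber\\
{\cal H}_\varphi&=&N\sqrt h\Big[\frac{c_s\,p^2}{2\Omega^2h}+\frac{\Omega^2c_s}{2}h^{ij}\partial_i\varphi\partial_j\varphi+{\cal V}\Big]~.
\eea
Although ${\cal H}_\varphi$ is nonlinear in $N$, it contains no derivatives of $N$ or $h_{ij}$.

There are two primary constraints, $\Phi_1=N\pi_N$ and $\Phi_2=2h_{ij}\pi^{ij}$. They commute, and they generate
\be
N\to e^\alpha N~,\qquad(h_{ij},\pi^{ij})\to(e^{2\omega}h_{ij},e^{-2\omega}\pi^{ij})~.
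\ee
Their preservation gives the secondary constraints $\Psi_1=\delta{\sf H}/\delta\alpha$ and $\Psi_2=\delta{\sf H}/\delta\omega$. The bracket $\mathbb M_{ab}=\{\Psi_a,\Phi_b\}$ is the Hessian of ${\sf H}$ with respect to $(\alpha,\omega)$. The matrix of brackets of the four constraints has the block form
\be
\begin{pmatrix}0&-\mathbb M\\ \mathbb M&\{\Psi,\Psi\}\end{pmatrix}~,
\ee
and is invertible whenever $\mathbb M$ is.

Derivatives of $\alpha$ and $\omega$ enter ${\sf H}$ only through
\be
\sqrt h\,{}^{(3)}\!R\to e^\omega\sqrt h\,\big[{}^{(3)}\!R-4D^2\omega-2(D\omega)^2\big]~,
\ee
where $D_i$ is the covariant derivative of $h_{ij}$. The terms of ${\sf H}$ that are quadratic in $(\alpha,\omega)$ and carry two derivatives of them are
\be
-M_p^2\int d^3x\,N\sqrt h\,\big[2D\alpha\cdot D\omega+(D\omega)^2\big]~.
\ee
Therefore
\be
\mathbb M=2M_p^2N\sqrt h\begin{pmatrix}0&1\\1&1\end{pmatrix}D^2+\text{lower order}~.
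\ee
This operator is elliptic on every configuration, whatever the curvaton does, and so has at most a finite-dimensional kernel.

On flat FRW with $\varphi=p=0$ we can evaluate it. We have $\mathbb M_{11}=N{\cal C}=0$, which states that $3M_p^2\chi^2=\rho_{bg}$. Using $\partial{\cal H}_{bg}/\partial\omega=-3\sqrt h\,P_{bg}$ we find
\bea
\mathbb M_{12}=\mathbb M_{21}&=&N\sqrt h\,\big[2M_p^2D^2-3(\rho_{bg}+P_{bg})\big]\nonumber\\
&=&2M_p^2N\sqrt h\,(D^2+3\dot H)~.
\eea
For $\dot H<0$ this is negative definite, so the triangular operator $\mathbb M$ is invertible. Invertibility of an elliptic operator on a compact slice survives small changes of its coefficients. It therefore holds on an open set of inhomogeneous configurations around each such background, including ones with a moving curvaton.

On that set the four constraints are second class, and the preservation of $\Psi_a$ fixes the multipliers of $\Phi_a$. The variables $(h_{ij},N,\varphi)$ and their momenta span 16 dimensions per point. Removing $2\times3$ for the spatial diffeomorphisms and 4 for the second-class constraints leaves 6. Besides the background matter, the theory thus propagates three degrees of freedom: the two gravitons and the curvaton.

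\begin{thebibliography}{99}

\bibitem{Lyth:2001nq} D.~H.~Lyth and D.~Wands, Phys.\ Lett.\ B {\bf 524}, 5 (2002).

\bibitem{Enqvist:2001zp} K.~Enqvist and M.~S.~Sloth, Nucl.\ Phys.\ B {\bf 626}, 395 (2002).

\bibitem{Moroi:2001ct} T.~Moroi and T.~Takahashi, Phys.\ Lett.\ B {\bf 522}, 215 (2001).

\bibitem{FQP} K.~Feng, T.~Qiu and Y.-S.~Piao, ``Curvaton with nonminimal derivative coupling to gravity,'' Phys.\ Lett.\ B {\bf 729}, 99 (2014).

\bibitem{FQ2} K.~Feng and T.~Qiu, arXiv:1409.2949.

\bibitem{Li} M.~Li, Phys.\ Lett.\ B {\bf 724}, 192 (2013), arXiv:1306.0191.

\bibitem{QGS} T.~Qiu, X.~Gao and E.~N.~Saridakis, Phys.\ Rev.\ D {\bf 88}, 043525 (2013), arXiv:1303.2372.

\bibitem{Kim} J.~L.~Kim and G.~Geshnizjani, arXiv:2010.06645.

\bibitem{ILS} A.~Ijjas, J.-L.~Lehners and P.~J.~Steinhardt, arXiv:1404.1265.

\bibitem{JK} A.~Joyce and J.~Khoury, arXiv:1107.3550.

\bibitem{GA} G.~Geshnizjani and N.~Ahmadi, arXiv:1309.4782.

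\bibitem{Rubakov} V.~A.~Rubakov, JCAP {\bf 0909}, 030 (2009), arXiv:0906.3693.

\bibitem{Mukohyama} S.~Mukohyama, JCAP {\bf 0906}, 001 (2009), arXiv:0904.2190.

\bibitem{KP} J.~Khoury and F.~Piazza, JCAP {\bf 0907}, 026 (2009), arXiv:0811.3633.

\bibitem{HHJ} S.~Habib, K.~Heitmann and G.~Jungman, arXiv:astro-ph/0409599.

\bibitem{MH} J.~Mastache and A.~Hurtado, arXiv:2606.06900.

\bibitem{BGV} R.~Brustein, M.~Gasperini and G.~Veneziano, Phys.\ Lett.\ B {\bf 431}, 277 (1998).

\bibitem{CS} K.~Chadan and P.~C.~Sabatier, {\it Inverse Problems in Quantum Scattering Theory}, 2nd ed.\ (Springer, New York, 1989), Chaps.~I--III.

\bibitem{VCDM} A.~De~Felice, A.~Doll and S.~Mukohyama, arXiv:2004.12549.

\bibitem{PlanckVI} Planck Collaboration, Astron.\ Astrophys.\ {\bf 641}, A6 (2020).

\bibitem{LUW} D.~H.~Lyth, C.~Ungarelli and D.~Wands, Phys.\ Rev.\ D {\bf 67}, 023503 (2003).

\bibitem{SVW} M.~Sasaki, J.~V\"aliviita and D.~Wands, Phys.\ Rev.\ D {\bf 74}, 103003 (2006).

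\bibitem{PlanckIX} Planck Collaboration, Astron.\ Astrophys.\ {\bf 641}, A9 (2020).

\bibitem{BRS} J.~Bellor\'in, A.~Restuccia and A.~Sotomayor, arXiv:1302.1357.

\bibitem{YOGM} Z.-B.~Yao, M.~Oliosi, X.~Gao and S.~Mukohyama, arXiv:2011.00805; arXiv:2302.02090.

\end{thebibliography}

\end{document}
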